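\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{Finitely generated groups not determined by their types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We assign a finitely generated Kazhdan group to every closed subset of $\{0,1\}^{\ZZ}$ so that disjoint unions become direct products and shifted sets give isomorphic groups. Using this assignment, we construct infinitely many pairwise non-isomorphic finitely generated groups, each of which embeds elementarily in all the others. Thus isotypic finitely generated groups need not be isomorphic, which answers a question of B.~Plotkin. We also obtain a finitely generated group that is isotypic to groups of all infinite cardinalities.
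\end{abstract}

\section{Introduction}

Informally, the type of a tuple of elements of a group is everything that first-order logic can say about it. More precisely, for a group $G$ and $\bar a\in G^n$, the \emph{type} $\tp(G,\bar a)$ is the set of formulas $\phi(v_1,\ldots,v_n)$ in the language of groups such that $G\models\phi(\bar a)$. We write $\tp(G)$ for the set of types of all finite tuples in $G$. An embedding of groups is \emph{elementary} if it preserves the types of all tuples.

The following notion comes from Plotkin's work on logical geometry (see \cite{PAP,MR}).

\begin{defn}
Groups $G$ and $H$ are \emph{isotypic} if $\tp(G)=\tp(H)$.
\end{defn}

Isotypic groups are elementarily equivalent, but being isotypic is a much stronger condition. If $\bar a$ generates $G$ and $\tp(G,\bar a)=\tp(H,\bar b)$, then $\bar a\mapsto\bar b$ extends to an elementary embedding $G\to H$. Hence two finitely generated groups are isotypic if and only if each of them embeds elementarily in the other. In particular, a finitely generated group is isotypic to only countably many finitely generated groups. By contrast, it may be elementarily equivalent to $2^{\aleph_0}$ of them \cite{Osi21}; see also \cite{KMO}.

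Plotkin asked \emph{whether isotypic finitely generated groups are always isomorphic}; see \cite{MR,Gvo} for a discussion. The answer is clearly positive for co-Hopfian groups. Myasnikov and Romanovskii \cite{MR} proved that finitely generated nilpotent, metabelian, polycyclic, and free solvable groups are determined by their types, even among all groups. Gvozdevsky \cite{Gvo} found isotypic non-isomorphic countable groups, leaving the finitely generated case open. Any finitely generated counterexample must have a non-surjective elementary self-embedding. The closest earlier result we know of is due to Harrison-Trainor and Ho \cite{HH}, who constructed a finitely generated group with a non-surjective self-embedding that is elementary for \emph{existential} formulas.

In this paper, we answer Plotkin's question in the negative. Our starting point is Osin's observation \cite{Osi23} that the HNN-extension
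$$
E(\Gamma,H)=\langle \Gamma,t\mid [t,h]=1\;\;\forall\, h\in H\rangle
$$
depends continuously and injectively on the subgroup $H\le\Gamma$ as a marked group, while its isomorphism type depends only on the conjugacy class of $H$. This transfers the dynamics of conjugation to the space of marked groups. We carry the transfer one step further, so that it applies to closed sets of parameters and not only to points.

To state the result, we need some notation. Let $\Omega=\{0,1\}^{\ZZ}$ and let $\sigma\colon\Omega\to\Omega$ be the shift, $(\sigma x)_i=x_{i+1}$. For distinct $x,x'\in\Omega$, put
$$
\delta(x,x')=\min\{|i| \mid x_i\ne x'_i\}.
$$
Given a family of epimorphisms $p_x\colon\Lambda\to S_x$, $x\in\Omega$, and a subset $X\subseteq\Omega$, we denote by $G_X$ the image of $\Lambda$ in $\prod_{x\in X}S_x$. Thus $G_{\{x\}}=S_x$.

\begin{thm}\label{transfer}
For any countable group $C$, there exist a finitely generated group $\Lambda$ with Kazhdan's property (T) and epimorphisms $p_x\colon\Lambda\to S_x$, $x\in\Omega$, satisfying the following conditions.
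\begin{enumerate}
\item[(a)] The kernels of the maps $p_x$ are pairwise distinct, and the set $\{x\mid p_x(w)=1\}$ is clopen for every $w\in\Lambda$.
\item[(b)] For every non-empty $X\subseteq\Omega$, the group $G_X$ is non-trivial, contains a copy of $C$, and is isomorphic to $G_{\sigma X}$.
\item[(c)] If $U,U'\subseteq\Omega$ are disjoint and closed, then $G_{U\cup U'}=G_U\times G_{U'}$.
\item[(d)] If $X,X'\subseteq\Omega$ are closed and $G_X\cong G_{X'}$, then there are a bijection $\tau\colon X\to X'$ and a constant $L$ such that $S_{\tau x}\cong S_x$ for all $x\in X$, and
$$
\delta(x,x')\le L(\delta(\tau x,\tau x')+1),\qquad \delta(\tau x,\tau x')\le L(\delta(x,x')+1)
$$
for all distinct $x,x'\in X$.
\end{enumerate}
\end{thm}

If $Y\subseteq\Omega$ is a sufficiently generic Cantor set, first-order logic cannot tell one copy of $G_Y$ from two: the diagonal map $G_Y\to G_Y\times G_Y$ is elementary. If the sets $\sigma^nY$, $n\ge 0$, are suitably separated, parts (b) and (c) produce a group that absorbs $G_Y$ as a direct factor. Part (d) will show that this group need not absorb a proper direct factor of $G_Y$. These three facts lead to our main result.

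\begin{thm}\label{main}
For any countable group $C$, there exist finitely generated groups $G_0,G_1,G_2,\ldots$ with property (T), each containing $C$, such that
\begin{enumerate}
\item[(a)] for all $m,n\ge 0$, there is a non-surjective elementary embedding $G_m\to G_n$;
\item[(b)] $G_m\not\cong G_n$ whenever $m\ne n$.
\end{enumerate}
In particular, the groups $G_m$ are pairwise isotypic and pairwise non-isomorphic.
\end{thm}

It turns out that types determine neither finite generation nor countability.

\begin{cor}\label{cor}
There is a finitely generated group $G$ such that, for every infinite cardinal $\kappa$, some group of cardinality $\kappa$ is isotypic to $G$ and is not finitely generated.
\end{cor}

Besides \cite{Osi23}, we draw on several earlier ideas. Finitely generated groups isomorphic to a proper direct factor go back to Tyrer Jones \cite{TJ}. The use of Baire category to control first-order theories of marked groups is taken from \cite{Osi21}. Lemma~\ref{diag} below is a special case of the Feferman--Vaught theory of Boolean products due to Comer \cite{Com} and Burris and Werner \cite{BW}.

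\section{Types and Boolean products}

In this section, we regard groups as structures with one ternary relation $uv=w$. This does not change the notion of an elementary embedding. Let $\tp_k(G,\bar a)$ be the set of formulas of quantifier rank at most $k$ satisfied by $\bar a$ in $G$. We use the following standard facts (see \cite{Hod}).

For tuples of a given length, $\tp_k$ takes finitely many values, and each value is defined by a single formula of rank at most $k$. We have $\tp_{k+1}(G,\bar a)=\tp_{k+1}(G',\bar a')$ if and only if for every $b\in G$ there is $b'\in G'$ with $\tp_k(G,\bar ab)=\tp_k(G',\bar a'b')$, and vice versa. Applying this criterion coordinatewise, one obtains the following.

\begin{lem}[Feferman--Vaught \cite{FV}]\label{FV}
If $j\colon A\to A'$ is an elementary embedding, then so is ${\rm id}\times j\colon K\times A\to K\times A'$ for every group $K$.
\end{lem}

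\begin{defn}
Let $Y$ be a Cantor space and let $(K_y)_{y\in Y}$ be a family of groups. A subgroup $A\le\prod_{y\in Y}K_y$ is an \emph{elementary Boolean product} if the following conditions hold.
\begin{enumerate}
\item[(B1)] $A$ projects onto every $K_y$.
\item[(B2)] For every $a\in A$ and every clopen $U\subseteq Y$, the element equal to $a$ on $U$ and to $1$ outside $U$ belongs to $A$.
\item[(B3)] For every formula $\phi$ and every tuple $\bar a$ in $A$, the set $\{y\mid K_y\models\phi(\bar a(y))\}$ is clopen.
\end{enumerate}
\end{defn}

We include a proof of the next lemma to keep the paper self-contained.

\begin{lem}\label{diag}
If $A$ is an elementary Boolean product, then the diagonal map $A\to A\times A$ is elementary.
\end{lem}

\begin{proof}
For a tuple $\bar a$ in an elementary Boolean product $A\le\prod_{y\in Y}K_y$, put
$$
\Theta_k(A,\bar a)=\{\tp_k(K_y,\bar a(y))\mid y\in Y\}.
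$$
Let $A'\le\prod_{y\in Y'}K'_y$ be another such product. We claim that
\begin{equation}\label{theta}
\Theta_k(A,\bar a)=\Theta_k(A',\bar a')\quad\Longrightarrow\quad \tp_k(A,\bar a)=\tp_k(A',\bar a').
\end{equation}
For $k=0$, this holds because an atomic formula is true in $A$ exactly when it is true in every coordinate.

Assume (\ref{theta}) for $k$, and let $\Theta_{k+1}(A,\bar a)=\Theta_{k+1}(A',\bar a')$. By symmetry, it suffices to find, for a given $b\in A$, an element $b'\in A'$ with $\Theta_k(A,\bar ab)=\Theta_k(A',\bar a'b')$. For $p\in\Theta_{k+1}(A,\bar a)$, let $Q_p$ be the finite non-empty set of types $\tp_k(K_y,\bar a(y)b(y))$, where $y$ ranges over the points with $\tp_{k+1}(K_y,\bar a(y))=p$. The sets
$$
Y'_p=\{y\in Y'\mid \tp_{k+1}(K'_y,\bar a'(y))=p\}
$$
form a finite partition of $Y'$ into non-empty clopen sets. Since $Y'$ has no isolated points, we can split each $Y'_p$ into non-empty clopen sets $Y'_{p,q}$, $q\in Q_p$.

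Let $y\in Y'_{p,q}$. The type $p$ asserts that the tuple can be extended by one element to a tuple of type $q$. By (B1), there is $c\in A'$ such that $\bar a'(y)c(y)$ has type $q$. By (B3), the same $c$ works on a clopen neighborhood of $y$. Compactness and (B2) now give a single $b'\in A'$ such that $\bar a'(y)b'(y)$ has type $q$ for all $y\in Y'_{p,q}$ and all $p,q$. Both $\Theta_k(A,\bar ab)$ and $\Theta_k(A',\bar a'b')$ equal $\bigcup_pQ_p$, and (\ref{theta}) follows.

Finally, $A\times A$ is an elementary Boolean product over $Y\sqcup Y$, and the diagonal map does not change $\Theta_k$ for any $k$.
\end{proof}

Combining Lemmas \ref{FV} and \ref{diag}, we obtain the following.

\begin{cor}\label{absorb}
Let $A$ be a non-trivial elementary Boolean product. If $G$ has a direct factor isomorphic to $A$, then there is a non-surjective elementary embedding $G\to G\times A$.
\end{cor}

\section{Proof of Theorem \ref{transfer}}

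We construct, in turn, a family of groups $E_x$, a family of rings $R_x$, and the groups $S_x$. Throughout, $[g,h]=ghg^{-1}h^{-1}$.

Every countable group embeds in a finitely generated non-abelian simple group \cite{Hal}. Hence we can fix a finitely generated perfect group $B\ge C$. Let
$$
\Gamma=(\ZZ/2\ZZ\ {\rm wr}\ \ZZ)\times B.
$$
Let $a$ and $s$ be the standard generators of the wreath product, where $a^2=1$, and put $a_i=s^ias^{-i}$. For $x\in\Omega$, define
$$
H_x=\langle a_i\mid x_i=1\rangle,\qquad E_x=E(\Gamma,H_x).
$$
Let $\mathcal A$ consist of $a$, $s$, $t$, and a finite generating set of $B$. We view every $E_x$ as a quotient of the free group $F$ with basis $\mathcal A$. The next lemma is a quantitative form of the main construction of \cite{Osi23}, and the proof is the same.

\begin{lem}\label{E}
The groups $E_x$ have the following properties.
\begin{enumerate}
\item[(a)] The word $u_i=[t,a_i]$, which has length $4|i|+4$, is trivial in $E_x$ if and only if $x_i=1$.
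\item[(b)] If $x$ and $x'$ agree on $[-r,r]$, then the same words of length at most $r$ are trivial in $E_x$ and in $E_{x'}$.
\item[(c)] The automorphism $\beta$ of $F$ that sends $t$ to $sts^{-1}$ and fixes the other generators induces an isomorphism $E_x\to E_{\sigma x}$ for every $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Britton's lemma \cite[Section IV.2]{LS}.

To prove (b), note that if an element of $\Gamma$ of length at most $r$ lies in $\langle a_i\mid i\in\ZZ\rangle$, then it is a product of elements $a_i$ with $|i|\le r$. Hence $H_x$ and $H_{x'}$ contain the same elements of length at most $r$. Let $w$ be a word of length at most $r$ that is trivial in $E_x$. If $w$ does not involve $t$, then it is trivial in $\Gamma$. Otherwise, by Britton's lemma, $w$ has a subword $t^{\mp1}vt^{\pm1}$, where $v$ does not involve $t$ and represents an element of $H_x$. This element also lies in $H_{x'}$. Replacing the subword with $v$ does not change the value of $w$ in either group, and we conclude by induction on the length.

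Finally, $H_{\sigma x}=s^{-1}H_xs$. Thus $sts^{-1}$ centralizes $H_x$ in $E_{\sigma x}$, and $s^{-1}ts$ centralizes $H_{\sigma x}$ in $E_x$. Therefore $\beta$ and $\beta^{-1}$ induce mutually inverse homomorphisms.
\end{proof}

Let $M$ be the algebra of $2\times2$ matrices over $\FF_2$, with matrix units $\e_{ij}$. For a group $E$, let $T(E)=\bigotimes_{g\in E}M$ be the union of the tensor products over all finite subsets of $E$. We write $m^{(g)}$ for the copy of $m\in M$ in position $g$. Let $R(E)$ be the skew group ring
$$
R(E)=\bigoplus_{h\in E}T(E)h,\qquad hm^{(g)}h^{-1}=m^{(hg)},
$$
and put $R_x=R(E_x)$.

Let $\R$ be the free product of the unital $\FF_2$-algebras $\FF_2[F]$ and $M$. It is a finitely generated ring. The maps $F\to E_x$ and $m\mapsto m^{(1)}$ define an epimorphism $\pi_x\colon\R\to R_x$. We denote by $\R_r$ the linear span of all products
\begin{equation}\label{prod}
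h_0m_1h_1\cdots m_kh_k,\qquad h_j\in F,\quad m_j\in M,\quad \sum_j|h_j|\le r.
\end{equation}
Clearly, $\R=\bigcup_r\R_r$ and $\R_r\R_{r'}\subseteq\R_{r+r'}$.

\begin{lem}\label{R}
The rings $R_x$ have the following properties.
\begin{enumerate}
\item[(a)] If $x$ and $x'$ agree on $[-2r,2r]$, then $\R_r\cap\ker\pi_x=\R_r\cap\ker\pi_{x'}$.
\item[(b)] For every clopen $W\subseteq\Omega$, there is $\chi_W\in\R$ such that $\pi_x(\chi_W)=1$ for $x\in W$ and $\pi_x(\chi_W)=0$ for $x\notin W$.
\item[(c)] The center of $R_x$ is $\FF_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $I_x$ be the image in $E_x$ of the ball of radius $r$ in $F$. The map $\pi_x$ sends (\ref{prod}) to $m_1^{(g_1)}\cdots m_k^{(g_k)}g_{k+1}$, where $g_j\in I_x$ is represented by $h_0\cdots h_{j-1}$. Hence $\pi_x(\R_r)$ lies in the subspace
$$
\bigoplus_{h\in I_x}\Big(\bigotimes_{g\in I_x}M\Big)h .
$$
By Lemma \ref{E}(b), two words of length at most $r$ are equal in $E_x$ if and only if they are equal in $E_{x'}$. The resulting bijection $I_x\to I_{x'}$ induces a linear isomorphism between the corresponding subspaces, which sends $\pi_x(z)$ to $\pi_{x'}(z)$ for all $z\in\R_r$.

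(b) Given $u\in F$, put $\e'_{ij}=u\e_{ij}u^{-1}\in\R$ and
$$
\chi=\sum_{i,j=1}^2\e'_{j2}\,\e_{i1}\,\e'_{22}\,\e_{1i}\,\e'_{2j}.
$$
If $u=1$ in $E_x$, then $\pi_x(\chi)=0$ because $\e_{i1}\e_{22}=0$. If $u\ne1$ in $E_x$, then the images of the primed and unprimed matrix units commute, so
$$
\pi_x(\chi)=\pi_x\Big(\sum_i\e_{ii}\Big)\,\pi_x\Big(\sum_j\e'_{jj}\Big)=1.
$$
Taking $u=u_n$ proves (b) for $W=\{x\mid x_n=0\}$. These sets generate the Boolean algebra of clopen subsets of $\Omega$, and the family of sets satisfying (b) is closed under intersections and complements.

(c) Let $z=\sum_hz_hh$ be central, where $z_h\in T(E_x)$. Then $m^{(g)}z_h=z_hm^{(hg)}$ for all $m\in M$ and $g,h\in E_x$. Let $h\ne1$. Since $E_x$ is infinite, we can choose $g$ so that neither $g$ nor $hg$ is among the finitely many positions involved in $z_h$. Then the tensor product of $z_h$ with the non-zero element $\e_{12}^{(g)}-\e_{12}^{(hg)}$ vanishes, so $z_h=0$. Thus $z=z_1$ is a central element of a full matrix algebra over $\FF_2$.
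\end{proof}

For a ring $R$, let $\EL_4(R)$ be the group generated by the elementary $4\times 4$ matrices $e_{ij}(z)$, where $i\ne j$ and $z\in R$. By Whitehead's lemma, for every unit $h$, it contains all diagonal matrices with entries $h,h^{-1},1,1$ in any order. We define
$$
\Lambda=\EL_4(\R),\qquad S_x=\EL_4(R_x),
$$
and let $p_x\colon\Lambda\to S_x$ be the epimorphism induced by $\pi_x$. Ershov and Jaikin-Zapirain \cite{EJ} proved that $\EL_n(R)$ has property (T) for every finitely generated associative unital ring $R$ and every $n\ge3$. Thus $\Lambda$ has property (T), and in particular it is finitely generated.

Fix a finite generating set $\Sigma$ of $\Lambda$ that contains $e_{13}(1)$ and the matrices $d_v=\diag(v,v^{-1},1,1)$ for all $v\in\mathcal A$. Let $\Delta(x,x')$ be the least $\Sigma$-length of an element lying in exactly one of $\ker p_x$ and $\ker p_{x'}$.

\begin{lem}\label{Lip}
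There is a constant $\lambda$ such that, for all distinct $x,x'\in\Omega$, we have
$$
\delta(x,x')\le2\lambda\,\Delta(x,x')\qquad\text{and}\qquad\Delta(x,x')\le 8\,\delta(x,x')+10.
$$
\end{lem}

\begin{proof}
Choose $\lambda\in\NN$ so that all entries of the matrices in $\Sigma^{\pm1}$ lie in $\R_\lambda$. If $w\in\Lambda$ has length at most $r$, then the entries of $w-1$ lie in $\R_{\lambda r}$. By Lemma \ref{R}(a), the inequality $\delta(x,x')>2\lambda r$ implies $\Delta(x,x')>r$. This proves the first bound.

Now suppose that $x_i\ne x'_i$. Substituting $d_v$ for each letter $v$ of $u_i$, we obtain a matrix $d=\diag(u_i,*,1,1)$ of length at most $4|i|+4$. The element
$$
[d,e_{13}(1)]=e_{13}(u_i-1)
$$
has length at most $8|i|+10$. By Lemma \ref{E}(a), it lies in exactly one of the two kernels.
\end{proof}

\begin{lem}\label{indec}
Every $S_x$ is non-trivial, centerless, and directly indecomposable.
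\end{lem}

\begin{proof}
Let $c=e_{12}(1)$, and suppose that $z=(z_{ij})\in S_x$ commutes with the centralizer of $c$. We claim that $z\in\{1,c\}$.

The centralizer of $c$ contains $e_{13}(r)$, $e_{32}(r)$, $e_{34}(r)$, and $e_{43}(r)$ for all $r\in R_x$. If $z$ commutes with $e_{ij}(r)$ for all $r$, then the off-diagonal entries in its $i$th column and $j$th row vanish, and $z_{ii}=z_{jj}$ is central in $R_x$. Hence all off-diagonal entries of $z$ other than $z_{12}$ vanish, and all diagonal entries equal the same element of $\FF_2$. Since $z$ is invertible, $z=e_{12}(z_{12})$. The centralizer of $c$ also contains $\diag(h,h,h^{-1},h^{-1})$ for every unit $h$, so $z_{12}$ commutes with all units. The ring $R_x$ is generated by its units, as $\e_{12}$ and $\e_{21}$ generate $M$ and $1+\e_{12}$, $1+\e_{21}$ are invertible. Therefore $z_{12}\in\FF_2$, proving the claim.

Since $c$ is not central, the center of $S_x$ is trivial. Suppose that $S_x=N\times N'$ and write $c=nn'$ accordingly. Every element commuting with $c$ commutes with $n$. Hence $n\in\{1,c\}$, and so $c$ lies in $N$ or in $N'$. It remains to note that $c$ normally generates $S_x$. Indeed, $[c,e_{23}(r)]=e_{13}(r)$, and every $e_{ij}(r)$ is conjugate to $e_{13}(r)$ by a permutation matrix, which belongs to $\EL_4(\FF_2)$.
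\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Part (a) is immediate from Lemma \ref{Lip}.

(b) The automorphism $\beta$ extends to an automorphism of $\R$ fixing $M$, and hence acts on $\Lambda$. By Lemma \ref{E}(c), it induces isomorphisms $R_x\to R_{\sigma x}$. Thus $\beta(\ker p_x)=\ker p_{\sigma x}$ for all $x$. Intersecting over $x\in X$ gives $G_X\cong G_{\sigma X}$.

For $g,h\in F$, we have
$$
\diag([g,h],1,1,1)=[\diag(g,g^{-1},1,1),\diag(h,1,h^{-1},1)]\in\Lambda.
$$
Since $B$ is perfect, it follows that, for every $b\in B$, the element equal to $\diag(b,1,1,1)$ in every coordinate belongs to $G_X$. This embeds $B$, and hence $C$, in $G_X$.

(c) Choose a clopen set $W\supseteq U$ disjoint from $U'$. For $z\in\R$, the element $e_{ij}(\chi_Wz)$ has the same image as $e_{ij}(z)$ in $G_U$ and has trivial image in $G_{U'}$. Hence $G_{U\cup U'}$ contains $G_U\times 1$. By symmetry, it contains $1\times G_{U'}$.

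(d) By (c), every relatively clopen $U\subseteq X$ gives a direct factor $G_U$ of $G_X$. We first show that there are no other direct factors. Let $G_X=N\times N'$. The images of $N$ and $N'$ in $S_x$ commute and generate $S_x$. By Lemma \ref{indec}, exactly one of them is non-trivial. Let $U$ (respectively, $U'$) be the set of $x\in X$ for which the image of $N$ (respectively, $N'$) is non-trivial. By (a), these complementary sets are open in $X$, and hence clopen. As $N\le G_U$ and $N'\le G_{U'}$, we have $N=G_U$.

Thus $U\mapsto G_U$ is an order isomorphism from the Boolean algebra of clopen subsets of $X$ onto the set of direct factors of $G_X$. Let $\Phi\colon G_X\to G_{X'}$ be an isomorphism. By Stone duality, there is a homeomorphism $\tau\colon X\to X'$ such that $\Phi(G_U)=G_{\tau U}$ for all clopen $U\subseteq X$. By (a) and (c), the kernel of $G_X\to S_x$ is the union of the subgroups $G_U$ with $x\notin U$. Therefore $\Phi$ maps this kernel onto the kernel of $G_{X'}\to S_{\tau x}$. In particular, $S_x\cong S_{\tau x}$.

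Choose $\ell$ so that $\Phi^{\pm1}$ send the images of the elements of $\Sigma$ to elements of $\Sigma$-length at most $\ell$. An element of $G_X$ lies in exactly one of the kernels at $x$ and $x'$ if and only if its image under $\Phi$ lies in exactly one of the kernels at $\tau x$ and $\tau x'$. Hence
$$
\Delta(\tau x,\tau x')\le\ell\,\Delta(x,x'),\qquad \Delta(x,x')\le\ell\,\Delta(\tau x,\tau x').
$$
By Lemma \ref{Lip}, we can take $L=20\lambda\ell$.
\end{proof}

\section{Constructing isotypic finitely generated groups}

From now on, we only use the statement of Theorem \ref{transfer}. Let $P\subseteq\Omega$ be the set of all $y$ such that, for $i\ge0$, we have $y_i=1$ exactly when $i\in\{0,1,4,9,\ldots\}$ is a square. The negative coordinates are arbitrary, so $P$ is a Cantor set. For $n\ge0$, we call $\sigma^nP$ the $n$th \emph{level}. Let $Z$ be the set of all $x\in\Omega$ with at most one non-zero coordinate. It is countable, closed, $\sigma$-invariant, and disjoint from all levels.

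The squares are chosen so that points on the same level are much closer to each other than to points on other levels.

\begin{lem}\label{levels}
Let $y,y'\in P$ and $n,n'\ge0$.
\begin{enumerate}
\item[(a)] If $y\ne y'$, then $\delta(\sigma^ny,\sigma^ny')>n$.
\item[(b)] If $n\ne n'$, then $\sigma^ny\ne\sigma^{n'}y'$ and $\delta(\sigma^ny,\sigma^{n'}y')\le4\sqrt n+4$.
\item[(c)] For any closed, possibly empty, subsets $P_n\subseteq P$, the set $Z\cup\bigcup_{n\ge0}\sigma^nP_n$ is closed.
\end{enumerate}
\end{lem}

\begin{proof}
The sequences $\sigma^ny$ and $\sigma^ny'$ agree at all $i\ge-n$, which gives (a).

Let $j=\lceil\sqrt n\,\rceil$. The first two non-negative positions where $\sigma^ny$ equals $1$ are $j^2-n$ and $(j+1)^2-n$. Both are at most $4\sqrt n+4$. Their difference determines $j$, and the first of them then determines $n$. This proves (b).

For fixed $r$ and all sufficiently large $n$, a point of $\sigma^nP$ has at most one non-zero coordinate in $[-r,r]$. Hence a sequence of points whose levels tend to infinity can accumulate only in $Z$, and (c) follows.
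\end{proof}

\begin{lem}\label{Y}
There is a Cantor set $Y\subseteq P$ with the following properties.
\begin{enumerate}
\item[(a)] For every non-empty clopen subset $V$ of $Y$, the group $G_V$ is an elementary Boolean product.
\item[(b)] The groups $S_y$, $y\in Y$, are pairwise non-isomorphic, and none of them is isomorphic to $S_z$ with $z\in Z$.
\end{enumerate}
\end{lem}

\begin{proof}
For a formula $\phi$ and a tuple $\bar w$ in $\Lambda$, consider the set
\begin{equation}\label{truth}
\{x\in P\mid S_x\models\phi(p_x(\bar w))\}.
\end{equation}
It is clopen for atomic $\phi$ by Theorem \ref{transfer}(a). An existential quantifier corresponds to a union over the countable group $\Lambda$, so all sets (\ref{truth}) are Borel. There are countably many of them. Since a Borel map from $P$ to $\{0,1\}^{\NN}$ is continuous on a comeager set \cite[Theorem 8.38]{Kec}, there is a comeager $D\subseteq P$ in which all the sets (\ref{truth}) are relatively clopen.

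Write $x\sim x'$ if $S_x\cong S_{x'}$. There are only countably many homomorphisms from $\Lambda$ to a given countable group, and the kernels of the maps $p_x$ are distinct. Hence every $\sim$-class is countable. Removing countably many points from $D$, we can assume that no point of $D$ is equivalent to a point of $Z$.

The relation $\sim$ is $F_\sigma$. Indeed, a pair of mutually inverse isomorphisms between $S_x$ and $S_{x'}$ is specified by two finite tuples in $\Lambda$, which represent the images of the generators. For fixed tuples, the condition that they define such isomorphisms is closed in $(x,x')$ by Theorem \ref{transfer}(a). By the Kuratowski--Ulam theorem, $\sim$ is meager in $P\times P$. Thus
$$
\{(x,x')\in D\times D\mid x\not\sim x'\}
$$
is comeager in $P\times P$. By Mycielski's theorem \cite[Theorem 19.1]{Kec}, every comeager subset of $P\times P$ contains all pairs of distinct points of some Cantor set $Y$. In our case, $Y\subseteq D$ and (b) holds.

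For $G_V$, condition (B1) holds by definition, (B2) follows from Theorem \ref{transfer}(c), and (B3) follows from the inclusion $V\subseteq D$.
\end{proof}

We fix such a set $Y$ and a partition $Y=V\sqcup V'$ into non-empty clopen subsets. For $m\ge0$, define
$$
X_m=Z\;\cup\;\bigcup_{n\ge m}\sigma^nV\;\cup\;\bigcup_{n\ge0}\sigma^nV',\qquad G_m=G_{X_m}.
$$
By Lemma \ref{levels}, the set $X_m$ is closed, and each of its subsets $\sigma^nV$ and $\sigma^nV'$ is relatively clopen.

\begin{proof}[Proof of Theorem \ref{main}]
The groups $G_m$ are quotients of $\Lambda$, so they are finitely generated and have property (T). They contain $C$ by Theorem \ref{transfer}(b).

(a) We have decompositions into disjoint closed sets
$$
X_m=X_{m+1}\sqcup\sigma^mV,\qquad X_{m+1}=\sigma X_m\sqcup V'.
$$
By parts (b) and (c) of Theorem \ref{transfer}, they yield
$$
G_m\cong G_{m+1}\times G_V,\qquad G_{m+1}\cong G_m\times G_{V'}.
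$$
For the same reason, each $G_m$ has direct factors isomorphic to $G_V$ and to $G_{V'}$. By Lemma \ref{Y}(a) and Corollary \ref{absorb}, there are non-surjective elementary embeddings $G_{m+1}\to G_m$ and $G_m\to G_{m+1}$. Composing them proves (a).

(b) Suppose that $G_m\cong G_{m'}$. Let $\tau\colon X_m\to X_{m'}$ and $L$ be provided by Theorem \ref{transfer}(d), and fix $y\in V$ and $y'\in V'$. Recall that $S_{\sigma x}\cong S_x$ for all $x$. By Lemma \ref{Y}(b), the points $x\in X_m$ with $S_x\cong S_y$ are exactly the points $\sigma^ny$, $n\ge m$. Similar statements hold for $y'$ and for $X_{m'}$. Therefore
$$
\tau(\sigma^ny)=\sigma^{f(n)}y,\qquad \tau(\sigma^ny')=\sigma^{f'(n)}y'
$$
for some bijections
$$
f\colon\{m,m+1,\ldots\}\to\{m',m'+1,\ldots\},\qquad f'\colon\{0,1,\ldots\}\to\{0,1,\ldots\}.
$$

We claim that $f(n)=f'(n)$ for all sufficiently large $n$. Let $n\ge m$, put $k=f(n)$, and suppose that $f'(n)\ne k$. By Lemma \ref{levels},
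\begin{equation}\label{one}
n<\delta(\sigma^ny,\sigma^ny')\le L\big(\delta(\sigma^ky,\sigma^{f'(n)}y')+1\big)\le L(4\sqrt k+5).
\end{equation}
On the other hand, $k=f'(n')$ for some $n'\ne n$. The points $\sigma^ky$ and $\sigma^ky'$ are the images under $\tau$ of $\sigma^ny$ and $\sigma^{n'}y'$, so
\begin{equation}\label{two}
k<\delta(\sigma^ky,\sigma^ky')\le L\big(\delta(\sigma^ny,\sigma^{n'}y')+1\big)\le L(4\sqrt n+5).
\end{equation}
Substituting (\ref{two}) into (\ref{one}) bounds $n$ in terms of $L$, which proves the claim.

Choose $N\ge m$ so that $f$ and $f'$ agree on $\{N,N+1,\ldots\}$, and let $J$ be their common image of this set. We count the non-negative integers outside $J$ in two ways. Using $f'$, we find $N$ of them. Using $f$, we find $m'+(N-m)$. Hence $m=m'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $G=G_0$ and $A=G_Y$. Since $X_0=\sigma X_0\sqcup Y$, we have $G\cong G\times A$. Hence $G\cong G\times A^n$ for all $n$.

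Let $W$ be the Stone space of a Boolean algebra of cardinality $\kappa$, and let $A[W]$ be the group of locally constant maps $W\to A$. The group $K=G\times A[W]$ has cardinality $\kappa$. For a finite partition $\mathcal P$ of $W$ into non-empty clopen sets, let $K_{\mathcal P}$ be the product of $G$ with the group of maps that are constant on each part. Then $K_{\mathcal P}\cong G\times A^{|\mathcal P|}\cong G$, and $K$ is the directed union of these subgroups.

If $\mathcal P'$ is obtained from $\mathcal P$ by splitting one part in two, the inclusion $K_{\mathcal P}\le K_{\mathcal P'}$ is the product of an identity map and the diagonal map $A\to A\times A$. It is elementary by Lemmas \ref{FV}, \ref{diag}, and \ref{Y}(a). Thus all inclusions in the directed system are elementary. By the Tarski--Vaught theorem on directed unions, every $K_{\mathcal P}$ is an elementary subgroup of $K$. Each finite tuple of $K$ lies in some $K_{\mathcal P}$, so $\tp(K)=\tp(G)$. Since $W$ is infinite, all the subgroups $K_{\mathcal P}$ are proper, and therefore $K$ is not finitely generated.
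\end{proof}

\begin{rem}
The set $Y$ is chosen by a Baire category argument, and our proof does not produce finitely presented examples. We do not know whether isotypic finitely presented groups must be isomorphic. A counterexample would have to be isomorphic to a proper retract of itself. Indeed, suppose that $K$ is a finitely generated elementary subgroup of a finitely presented group $G$. The defining relations of $G$, together with expressions for the generators of $K$, form a finite system of equations with coefficients in $K$. This system has a solution in $G$, hence in $K$, and a solution in $K$ defines a retraction $G\to K$.
\end{rem}

\end{document}
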